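\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CH}{CH}
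\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Skew-hermitian forms with good reduction on surfaces]{A finiteness theorem for groups of quaternionic skew-hermitian forms with good reduction on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srinivasan proved that only finitely many simply connected groups attached to quaternionic skew-hermitian forms of a given rank have good reduction on a curve over a field of type $(\mathrm{F}_2')$. We extend this from curves to surfaces over local and higher local fields whose last residue field has characteristic $\neq 2$. The last residue field may be finite, real closed, or pseudo-algebraically closed of type $(\mathrm{F}_2')$. The proof shows that surfaces over these fields, and conic bundles over them, have finite unramified cohomology with $\Z/2$-coefficients in every degree. It rests on a finiteness theorem for zero-cycles with coefficients.
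\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $v$ be a discrete valuation of a field $K$, and let $\cO_v$ be the valuation ring of the completion $K_v$. A semisimple $K$-group $G$ has \emph{good reduction at $v$} if $G\otimes_K K_v$ is the generic fiber of a reductive group scheme over $\cO_v$. Chernousov, Rapinchuk and Rapinchuk \cite{CRR} asked when good reduction at every valuation in a set $V$ leaves only finitely many $K$-forms of $G$.

In the geometric version of the question, $K=k(X)$ is the function field of a normal variety and $V$ is the set $V(X)$ of valuations given by the prime divisors of $X$. Some smallness of $k$ is needed. The usual hypothesis is Serre's condition (F). For problems at the prime $2$ one can use the weaker condition $(\mathrm{F}_2')$ of \cite{R1}, which asks that $L^*/L^{*2}$ be finite for all finite separable extensions $L/k$.

\begin{con}[Geometric Finiteness Conjecture, see \cite{R2}]\label{con:gfc}
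Let $X$ be a normal geometrically integral variety over a field $k$ of characteristic $0$ and of type \textup{(F)}. A reductive group over $k(X)$ has only finitely many forms with good reduction at all $v\in V(X)$.
\end{con}

For curves over fields of type $(\mathrm{F}_2')$, finiteness was proved in \cite{CRR} for spinor groups of quadratic forms, and for special unitary groups of hermitian forms over quadratic extensions and quaternion algebras. Srinivasan \cite{Sr} added the groups of quaternionic \emph{skew}-hermitian forms, which cannot be described by quadratic forms over $K$.

Less is known for surfaces. Absolutely almost simple groups on complex surfaces are treated in \cite{RR}. Recently I.~Rapinchuk \cite[Theorem 1.4]{R2} considered surfaces over $p$-adic fields with $p$ odd. He proved finiteness for spinor groups, for special unitary groups over quadratic extensions, for type $G_2$, and for the groups of type $F_4$ split by a quadratic extension. Other base fields are left there for future work. Quaternionic skew-hermitian forms appear in \cite{R2} for curves over number fields, but not for $p$-adic surfaces.

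We prove Srinivasan's theorem for surfaces over the following fields. Recall that a field is \emph{pseudo-algebraically closed} (PAC) if every geometrically integral variety over it has a rational point.

\begin{defn}
A field $k$ is \emph{admissible} if there are fields $k_0,k_1,\dots,k_r=k$, with $r\geq 0$, such that
\begin{enumerate}[(a)]
\item for $i\geq 1$, the field $k_i$ is complete for a discrete valuation with residue field $k_{i-1}$;
\item $\operatorname{char}k_0\neq 2$, and $k_0$ is finite, or real closed, or PAC of type $(\mathrm{F}_2')$.
\end{enumerate}
\end{defn}

For example, $F((t_1))\cdots((t_r))$ is admissible if $F$ is $\mathbb{C}$, $\mathbb{R}$, a finite or pseudofinite field of characteristic $\ne 2$, or a $p$-adic field with $p$ odd.

\begin{mainthm}
Let $X$ be a normal geometrically integral surface over an admissible field $k$, let $K=k(X)$, and let $n\geq 2$. Consider the universal coverings of the groups $SU_n(h)$, where $h$ is a non-degenerate skew-hermitian form of rank $n$ over any quaternion $K$-algebra with its canonical involution. Up to $K$-isomorphism, only finitely many of these groups have good reduction at all $v\in V(X)$.
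\end{mainthm}

This is a case of Theorem \ref{thm:groups}, which also contains the theorem of \cite{Sr} in full. Corollary \ref{cor:others} extends parts (i)--(iii) of \cite[Theorem 1.4]{R2} from $p$-adic to admissible fields.

As in \cite{Sr} and \cite{R2}, we turn $h$ into a quadratic form over the function field of a conic, and we count quadratic forms by the method of \cite{CRR}. The cohomological estimate in \cite{Sr} requires the residue maps of $K$ to have finite cokernel, and this fails on a surface. We replace the cokernel by the homology of a complex, and bound that homology by a group of zero-cycles on a conic bundle of dimension three. The main step is to show that finiteness of such groups of zero-cycles passes from a residue field to a complete field.

For $p$-adic fields, the finiteness of $\CH_0$ modulo integers prime to $p$ goes back to Saito and Sato \cite{SS}. The idea of lifting zero-cycles and their relations from a special fiber is taken from Kerz, Esnault and Wittenberg \cite{KEW}; see also \cite{Lu} and \cite{BK}. We need a version that can be iterated, so it must allow coefficients, an arbitrary residue field and a non-reduced special fiber.

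One would like the Main Theorem for every field of type $(\mathrm{F}_2')$. We do not prove this, and in particular $2$-adic fields are not covered. Remark \ref{rmk:limits} describes the obstacle, and shows that our cohomological finiteness theorem fails in dimension three.

\section{Notations}

Every field, including every residue field, has characteristic $\neq 2$. We write $H^i(-)$ for \'etale cohomology with coefficients in $\Z/2=\mu_2$. The Milnor conjectures \cite{Vo}, \cite{OVV} are used freely. A \emph{variety} is a separated scheme of finite type over a field, and $Z_{(a)}$ is the set of points of dimension $a$ of a variety $Z$.

For a $k$-variety $Z$ and $j\in\Z$, the residue maps make
\[
C_a(Z,j)=\bigoplus_{z\in Z_{(a)}}H^{a+j}(k(z))
\]
into a complex \cite{Ro}. Its homology groups are denoted by $A_a(Z,j)$. Thus $A_0(Z,0)=\CH_0(Z)/2$. If $Z$ is smooth of pure dimension $d$, we put $H^i_{\nr}(Z)=A_d(Z,i-d)$. For integral $Z$, this is the group of classes in $H^i(k(Z))$ that are unramified at all prime divisors of $Z$.

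All forms are non-degenerate, and a form is identified with its Gram matrix. The Witt ring of $F$ is $W(F)$, with fundamental ideal $I(F)$.

\section{Outline of the proof of the Main Theorem}\label{sec:outline}

The proof is organized around the following condition on a field $k$.
\begin{itemize}
\item[(Z)] The group $A_0(Y,j)$ is finite for every $k$-variety $Y$ and every $j$.
\end{itemize}
Taking $Y=\Spec L$ and $j=1$ shows that (Z) implies $(\mathrm{F}_2')$.

\begin{thm}\label{thm:ascent}
Let $k$ be complete for a discrete valuation with residue field $\kappa$ of characteristic $\neq 2$. If $\kappa$ satisfies \textup{(Z)}, then so does $k$.
\end{thm}
\begin{proof}
See \S\ref{sec:lift}.
\end{proof}

The next two theorems concern a $k$-variety $X$ of dimension $d$ such that
\begin{equation}\label{eq:hyp}
d=1\text{ and $k$ is of type }(\mathrm{F}_2'),\qquad\text{or}\qquad d=2\text{ and $k$ satisfies (Z).}
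\end{equation}

\begin{thm}\label{thm:cohom}
Let $X$ be smooth and integral, and assume \eqref{eq:hyp}. Let $a,b$ be units on $X$, and let $Y^\circ\subset\A^2_X$ be given by $ax^2+by^2=1$. Then $H^i_{\nr}(X)$ and $H^i_{\nr}(Y^\circ)$ are finite for all $i$.
\end{thm}

\begin{thm}\label{thm:groups}
Let $X$ be normal and geometrically integral, and assume \eqref{eq:hyp}. Let $n\geq 2$. Up to isomorphism, only finitely many universal coverings of groups $SU_n(h)$, with $h$ skew-hermitian of rank $n$ over a quaternion $k(X)$-algebra, have good reduction at all $v\in V(X)$.
\end{thm}
\begin{proof}[Proofs]
See \S\ref{sec:proof}.
\end{proof}

It remains to start the induction provided by Theorem \ref{thm:ascent}.

\begin{prop}\label{prop:base}
Finite fields, real closed fields and PAC fields of type $(\mathrm{F}_2')$ satisfy \textup{(Z)}.
\end{prop}
\begin{proof}
See \S\ref{sec:base}.
\end{proof}

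By Proposition \ref{prop:base} and Theorem \ref{thm:ascent}, every admissible field satisfies (Z). Theorem \ref{thm:groups} then gives the Main Theorem.

In \S\ref{sec:prelim} we collect facts on zero-cycles and conics. In \S\ref{sec:morita} we pass from groups with good reduction to unramified quadratic forms. Zero-cycles over complete fields are studied in \S\ref{sec:lift}, and the proofs are completed in \S\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cycle complexes}
A proper morphism induces a push-forward map on the complexes $C_*(-,j)$. A closed subvariety and its complement give a long exact localization sequence \cite{Ro}. For $X$ smooth of pure dimension $d$, there is the Bloch--Ogus spectral sequence \cite{BO}
\begin{equation}\label{eq:BO}
E_2^{s,t}=A_{d-s}(X,t-d)\Longrightarrow H^{s+t}(X).
\end{equation}
In particular $A_0(X,j)$ embeds in $H^{j+2}(X)$ when $X$ is a smooth curve. If $k$ is of type $(\mathrm{F}_2')$, all the groups $H^m(X)$ are finite \cite[Corollary 3.2]{R1}.

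\begin{lem}\label{lem:surface}
Let $X$ be smooth of pure dimension $d$, and assume \eqref{eq:hyp}. Then $A_a(X,j)$ is finite for all $a$ and $j$.
\end{lem}
\begin{proof}
For $d=1$ the sequence \eqref{eq:BO} degenerates. For $d=2$ the only possibly nonzero differentials are $E_2^{0,t}\to E_2^{2,t-1}$, and their targets are finite by (Z).
\end{proof}

An \emph{odd alteration} is a proper surjective generically finite morphism of odd degree between integral schemes. We use two forms of Gabber's theorem \cite[Theorems 2.1 and 2.4]{IT}.
\begin{enumerate}[(G1)]
\item An integral projective variety over a perfect field has an odd alteration that is smooth and projective.
\item Let $\cO$ be a complete discrete valuation ring in which $2$ is a unit. An integral flat projective $\cO$-scheme has an odd alteration that is regular and projective over $\cO$, and whose reduced special fiber is a strict normal crossings divisor.
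\end{enumerate}

\begin{lem}\label{lem:reduce}
\begin{enumerate}[(i)]
\item A field satisfies \textup{(Z)} if and only if its perfect closure does.
\item Suppose that every integral projective $k$-variety has an odd alteration $Y'$ with all $A_0(Y',j)$ finite. Then $k$ satisfies \textup{(Z)}.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Purely inseparable base change alters neither the points of a variety nor the cohomology of their residue fields. All multiplicities and ramification indices that occur are odd, so the complexes $C_*$ are unchanged. Moreover, every variety over the perfect closure descends to a finite extension of $k$.

(ii) For $Z\subset Y$ closed, the sequence $A_0(Z,j)\to A_0(Y,j)\to A_0(Y\setminus Z,j)\to 0$ is exact. By induction on the dimension, it suffices to treat a small dense open subset $U$ of an integral projective variety. We may assume that its preimage $U'\subset Y'$ is finite and flat over $U$. Above each closed point of $U$ there is then a point of odd residue degree. Hence $A_0(U,j)$ is a quotient of $A_0(U',j)$, which is a quotient of $A_0(Y',j)$.
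\end{proof}

\subsection{Proof of Proposition \ref{prop:base}}\label{sec:base}
By Lemma \ref{lem:reduce} and (G1), we may assume that $k$ is perfect and that $Y$ is smooth, projective and integral. By Lemma \ref{lem:surface} we may assume that $\dim Y\geq 2$.

\emph{Finite fields.} The group $A_0(Y,j)$ is zero for $j\geq 2$. It is finite for $j=0$, because $\CH_0(Y)$ is finitely generated \cite{KS}. Let $j=1$. For a smooth projective integral curve $\Gamma$ we have $A_0(\Gamma,1)\subset H^3(\Gamma)=\Z/2$. Corestriction between finite fields is bijective on $H^1$, so every closed point of $\Gamma$ gives the nonzero element. Any two closed points of $Y$ lie on the image of such a curve. Hence $A_0(Y,1)$ is cyclic.

\emph{Real closed fields.} The group $\CH_0(Y)/2$ is finite \cite{CTI}. Cup product with $(-1)^j$ maps it onto $A_0(Y,j)$.

\emph{PAC fields.} A PAC field has cohomological dimension at most $1$, and its algebraic extensions are PAC \cite[Chapter 11]{FJ}. We may therefore assume that $Y$ is geometrically integral, and $A_0(Y,j)=0$ for $j\geq 2$. Every finite set of closed points lies on a smooth geometrically integral curve $\Gamma\subset Y$ \cite{KA}. Since $A_0(\Gamma,1)\subset H^3(\Gamma)\simeq H^1(k)$, we get $|A_0(Y,1)|\leq|H^1(k)|$.

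For $j=0$ we use an irreducibility argument in the style of \cite{KSz}. Fix a smooth complete intersection curve $\Gamma_0\subset Y$. We show that the finite group $\Pic(\Gamma_0)/2$ maps onto $\CH_0(Y)/2$. By push-forward, it suffices to show that for $L/k$ finite, every $x\in Y(L)$ has the same class in $\CH_0(Y_L)/2$ as some point of $\Gamma_0(L)$.

Let $\cC\to T$ be the family of smooth complete intersection curves in $Y_L$ through $x$, cut out by forms of a fixed large degree. Here $T$ is open in an affine space. Over $Y_L\setminus\{x\}$ the scheme $\cC$ is open in a vector bundle, and it has nonempty fibers by Bertini's theorem. Map $\cC$ to its relative Jacobian by $y\mapsto y-x$, and let $\cC'\to\cC$ be the pull-back of multiplication by $2$. Then $\cC'$ is smooth and geometrically integral, and it has an $L$-point above $x$. The image in $Y(L)$ of any $L$-point of $\cC'$ has the same class as $x$.

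Let $Y_x$ be the normalization of $Y_L$ in the function field of $\cC'$. Over $Y_L\setminus\{x\}$, the scheme $\cC\times_{Y_L}Y_x$ is normal and integral, and is an intermediate cover of the finite \'etale cover $\cC'\to\cC$. It is therefore \'etale over $\cC$. By descent and purity, $Y_x\to Y_L$ is \'etale. The fibers of $\cC'\to Y_x$ over a dense open set are geometrically integral. Since $L$ is PAC, all $L$-points of this open set map to points of $Y_L$ with the class of $x$.

The preimage of $\Gamma_0$ in $Y_x$ is smooth, and it is geometrically connected by the Lefschetz theorem. So it has an $L$-point, lying above some $y\in\Gamma_0(L)$. The cover $Y_y$ also has an $L$-point above $y$. Thus some connected component of $Y_x\times_{Y_L}Y_y$ has an $L$-point. That component is geometrically integral, so its $L$-points are dense. A general one maps to a point of $Y(L)$ whose class equals both that of $x$ and that of $y$. \qed

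\subsection{Suslin homology modulo $2$}
Let $U$ be a variety over a field $F$. Let $S(U)$ be the group of zero-cycles on $U$ with coefficients in $\Z/2$, modulo the cycles
\begin{equation}\label{eq:rel}
g_*\dv(f).
\end{equation}
Here $g\colon\Gamma\to U$ is a morphism from a regular integral curve, and $f\in F(\Gamma)^*$ takes the value $1$ at each point of $\overline\Gamma\setminus\Gamma$, where $\overline\Gamma$ is the regular projective model. The group $S(U)$ is covariant for all morphisms.

\begin{lem}\label{lem:symbol}
Let $Y$ be proper, and let $u_1,\dots,u_j$ be the coordinates on $\Gm^j$. Send a closed point $z$ of $Y\times\Gm^j$, with image $y\in Y$, to the corestriction of the symbol $(u_1(z),\dots,u_j(z))$ to $F(y)$. This defines a homomorphism $S(Y\times\Gm^j)\to A_0(Y,j)$.
\end{lem}
\begin{proof}
For a relation \eqref{eq:rel}, the map $\Gamma\to Y$ extends to $\overline\Gamma$. The symbol $(f,u_1,\dots,u_j)$ has zero residue at the points of $\overline\Gamma\setminus\Gamma$, because $f$ is a square in the completions there. So the push-forward of its boundary is the image of $g_*\dv(f)$.
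\end{proof}

\begin{lem}\label{lem:suslin}
Suppose that $F$ satisfies \textup{(Z)}. Every reduced $F$-variety has a dense open subset all of whose open subsets $U$ have $S(U)$ finite.
\end{lem}
\begin{proof}
Let $F'$ be the perfect closure of $F$. A relation over $F'$ descends to a finite purely inseparable extension of $F$, which has odd degree. So the bijection on closed points gives a surjection $S(U_{F'})\to S(U)$. Nilpotents do not affect $S$. It thus suffices to prove that $S(U)$ is finite when $F$ is perfect and $U$ is smooth.

We use Voevodsky's category of motives over $F$ \cite{MVW}. For $j\geq 0$ put
\[
h_j(U)=\Hom\bigl(\Z,\,M(U)\otimes\Z/2(j)[j]\bigr).
\]
The group $h_0(U)$ is Suslin homology modulo $2$. Its relations come from curves in $U\times\A^1$ that are finite over $\A^1=\Spec F[\lambda]$. After normalizing the curve, they take the form \eqref{eq:rel} with $f=(\lambda-1)/\lambda$. So $h_0(U)$ maps onto $S(U)$. We show by induction on $\dim U$ that all $h_j(U)$ are finite.

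The motive $M(U)(j)[j]$ is a summand of $M(U\times\Gm^j)$, and Suslin homology vanishes in negative degrees. Hence $\Hom(\Z,M(U)\otimes\Z/2(j)[m])=0$ for $m>j$. Let $Z\subset U$ be smooth and closed of codimension $c\geq1$. The Gysin triangle
\[
M(U\setminus Z)\to M(U)\to M(Z)(c)[2c]
\]
now shows that $h_j(U\setminus Z)\to h_j(U)$ is onto. Its kernel is zero if $c\geq 2$, and is a quotient of $h_{j+1}(Z)$ if $c=1$. By stratification and induction, the finiteness of $h_j(U)$ depends only on the birational class of $U$.

If $U$ is projective of dimension $e$, duality and the coniveau spectral sequence give
\[
h_j(U)=H^{2e+j}_{\mathrm{mot}}(U,\Z/2(e+j))=A_0(U,j),
\]
which is finite. In general, (G1) lets us shrink $U$ so that it has a finite flat cover $U'$ of odd degree, open in a smooth projective variety. By transfer, $h_j(U')\to h_j(U)$ is onto.
\end{proof}

\subsection{Cohomology of conics}
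Put $\widetilde H^i(F)=H^i(F,\Q_2/\Z_2(i-1))$. By the Milnor conjecture, $H^i(F)$ is the subgroup of $\widetilde H^i(F)$ killed by $2$.

\begin{prop}\label{prop:conic}
Let $C$ be the conic of a quaternion algebra with class $q\in H^2(F)$.
\begin{enumerate}[(i)]
\item The map $\widetilde H^i(F)\to\widetilde H^i(F(C))$ has kernel $q\cup H^{i-2}(F)$. Its image consists of the classes unramified at all closed points of $C$.
\item The sequence $\bigoplus_{x\in C_{(0)}}H^i(F(x))\xrightarrow{\mathrm{cor}}H^i(F)\xrightarrow{\cup\, q}H^{i+2}(F)$ is exact.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is \cite[Proposition 9]{Be}, which builds on \cite{KRS}; the case $i=0$ is trivial. Part (ii) is \cite[Theorem 2.1]{OVV} in characteristic $0$. In characteristic $p$ we may assume that $F$ is perfect. Suppose that $\alpha\cup q=0$. Lift $\alpha$ and $q$ to unramified classes $\tilde\alpha$ and $\tilde q$ over the fraction field of the Witt vectors of $F$. Then $(p)\cup\tilde\alpha$ is a sum of corestrictions from finite extensions splitting $\tilde q$. Taking residues writes $\alpha$ as a sum of corestrictions from finite extensions splitting $q$.
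\end{proof}

\section{From Good Reduction to Unramified Quadratic Forms}\label{sec:morita}

This section adapts arguments of \cite{CRR} and \cite{Sr}. For a matrix $g$ over a quaternion algebra, $g^*$ denotes its conjugate transpose.

\subsection{Local structure}
Let $h$ be skew-hermitian of rank $n\geq 2$ over a quaternion $K$-algebra $Q$, and let $G$ be the universal covering of $SU_n(h)$. Given an Azumaya $\cO_v$-order $\cQ_v$ in $Q\otimes K_v$, we say that $h$ is \emph{unimodular at $v$} if it is isometric over $K_v$ to a matrix in $GL_n(\cQ_v)$.

\begin{lem}\label{lem:good}
If $G$ has good reduction at $v$, then $Q$ is unramified at $v$. For any choice of $\cQ_v$, the form $c_vh$ is then unimodular at $v$ for some $c_v\in K_v^*$.
\end{lem}
\begin{proof}
We have $G=\mathrm{Spin}(M_n(Q),\sigma)$, where $\sigma(g)=h^{-1}g^*h$. Let $G_0$ be the split group $\mathrm{Spin}_{2n}$. The group $PGO_{2n}$ is open and closed in $\mathrm{Aut}(G_0)$, of index $3$ if $n=4$ and of index $1$ otherwise \cite{KMRT}.

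A reductive model of $G$ gives an $\mathrm{Aut}(G_0)$-torsor $\mathcal{T}$ over $\cO_v$. The pair $(M_n(Q),\sigma)$ gives a $K_v$-point of the finite \'etale $\cO_v$-scheme $\mathcal{T}/PGO_{2n}$, and this point extends to $\cO_v$. Hence $M_n(Q\otimes K_v)$ has a $\sigma$-stable Azumaya order. In particular $Q$ is unramified at $v$.

Azumaya orders are maximal, and maximal $\cO_v$-orders are conjugate. After a change of basis over $K_v$, we may thus assume that $\sigma$ preserves $M_n(\cQ_v)$. Then conjugation by $h$ also preserves it. Automorphisms of an Azumaya algebra over a local ring are inner, so $h\in K_v^*\cdot GL_n(\cQ_v)$.
\end{proof}

\subsection{Morita equivalence}
Let $X$ be smooth, affine and integral, with function field $K$. Let $a,b$ be units on $X$, and let $\cQ=(a,b)$ be the quaternion algebra over $X$ with standard generators $\mathbf i,\mathbf j$. Put $Q=\cQ\otimes K$ and $\cQ_v=\cQ\otimes\cO_v$. Let $Y^\circ$ be as in Theorem \ref{thm:cohom}, and let $L=k(Y^\circ)$.

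\begin{prop}\label{prop:forms}
Suppose that all $H^i_{\nr}(Y^\circ)$ are finite. Then the skew-hermitian forms of rank $n$ over $Q$ that are unimodular at all $v\in V(X)$ fall into finitely many isometry classes.
\end{prop}
\begin{proof}
On $Y^\circ$, the element $e=x\mathbf i+y\mathbf j$ has square $1$ and anticommutes with $\mathbf{ij}$. The elements $1,e,\mathbf{ij},e\mathbf{ij}$ form a basis of the pull-back of $\cQ$. This identifies the pull-back with $(1,-ab)\simeq M_2(\cO_{Y^\circ})$. The canonical involution becomes $g\mapsto Jg^tJ^{-1}$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

For $h$ skew-hermitian, the matrix
\[
\varphi_h=\mathrm{diag}(J,\dots,J)^{-1}h\in GL_{2n}(L)
\]
is symmetric. It is the quadratic form Morita equivalent to $h_L$. The Witt group of skew-hermitian forms over $Q$ injects into that over $Q\otimes L$. This is \cite[Proposition 3.3]{PSS} if $Q$ is a division algebra; otherwise $L/K$ is purely transcendental and it is clear. By Witt cancellation, the isometry class of $\varphi_h$ determines that of $h$.

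Let $h$ be unimodular at all $v\in V(X)$, and let $w\in V(Y^\circ)$. Since $Y^\circ\to X$ is smooth, $w|_K$ is either trivial or in $V(X)$. In both cases $\varphi_h$ is isometric over $L_w$ to a matrix in $GL_{2n}(\cO_w)$. So its class lies in the subgroup $W_{\nr}\subset W(L)$ on which the second residues at all $w\in V(Y^\circ)$ vanish.

The isomorphisms $I^i/I^{i+1}\simeq H^i$ commute with residues. Hence
\[
(W_{\nr}\cap I^i(L))/(W_{\nr}\cap I^{i+1}(L))\hookrightarrow H^i_{\nr}(Y^\circ),
\]
and $W_{\nr}$ has finite image in $W(L)/I^N(L)$ for every $N$. Take $2^N>4n$. By the Arason--Pfister theorem \cite{AP}, two forms of dimension $2n$ that agree modulo $I^N(L)$ are isometric.
\end{proof}

\section{Lifting Zero-Cycles from the Residue Field}\label{sec:lift}

In this section $\cO$ is a complete discrete valuation ring with uniformizer $\pi$, fraction field $k$ and residue field $\kappa$. A \emph{model} is a flat separated $\cO$-scheme of finite type.

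Let $\cU$ be separated and of finite type over $\cO$. For a closed point $x$ of $\cU_k$, the valuation ring $\cO_x$ of $k(x)$ is finite over $\cO$. We call $x$ \emph{integral} if it extends to a morphism $\Spec\cO_x\to\cU$. Its closure $\overline x$ is then finite over $\cO$ and has a unique closed point, the \emph{reduction} of $x$.

Suppose that $\cU$ is a regular model. An integral point $x$ with reduction $y$ is \emph{transversal} if the reduced special fiber is regular at $y$ and meets $\overline x$ in the reduced point $y$. In that case $\overline x=\Spec\cO_x$, and a local equation $\tau$ of the reduced special fiber is a uniformizer of $\cO_x$.

Every closed regular point $y$ of the reduced special fiber has a transversal lift. Indeed, complete $\tau$ to a regular system of parameters $\tau,s_1,\dots,s_n$ at $y$. Then $\cO_{\cU,y}/(s_1,\dots,s_n)$ is a discrete valuation ring with uniformizer $\tau$, and it is finite over $\cO$ because $\cO$ is henselian.

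\subsection{Relative curves}
Let $\Gamma$ be a reduced curve over a field, and let $\iota\colon\Gamma\to\overline\Gamma$ be a compactification with reduced boundary $\infty$. The sheaf of units equal to $1$ on $\infty$ is $2$-divisible for the \'etale topology, and its $2$-torsion is $\iota_!\mu_2$. The Kummer sequence gives an injection
\begin{equation}\label{eq:kummer}
\Pic(\overline\Gamma,\infty)/2\hookrightarrow H^2_c(\Gamma,\mu_2).
\end{equation}
Here $\Pic(\overline\Gamma,\infty)$ is the group of Cartier divisors on $\Gamma$, modulo divisors of functions equal to $1$ on $\infty$. Cartier divisors on a semilocal scheme are principal. So each class has a representative supported in any prescribed dense open subset of $\Gamma$.

By a \emph{relative curve} we mean an affine $\cO$-scheme of finite type that is regular, flat and of dimension $2$ at each closed point of its special fiber.

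\begin{lem}\label{lem:curve}
Let $\cD$ be a relative curve with reduced special fiber $\Gamma$. Let $z=\sum m_ix_i$ be a combination of integral points. If the Cartier divisor $\sum m_i\overline x_i|_\Gamma$ has class zero in $H^2_c(\Gamma,\mu_2)$, then $z=0$ in $S(\cD_k)$.
\end{lem}
\begin{proof}
After inverting a function congruent to $1$ modulo $\pi$, we may assume that $\cD$ is a regular model of pure relative dimension $1$. Let $\iota\colon\cD\to\overline{\cD}$ be a normal projective compactification. The divisor $\sum m_i\overline x_i$ has support finite over $\cO$, so it has a class in $H^2(\overline{\cD},\iota_!\mu_2)$. By proper base change, restriction identifies this group with $H^2_c(\Gamma,\mu_2)$. The class is therefore zero, and so is its restriction to $H^2_c(\cD_k,\mu_2)$. Now apply \eqref{eq:kummer} to the regular curve $\cD_k$.
\end{proof}

\subsection{Integral points of a regular model}

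\begin{prop}\label{prop:integral}
Suppose that $\kappa$ satisfies \textup{(Z)}. For every regular affine model $\cU$, the integral points generate a finite subgroup of $S(\cU_k)$.
\end{prop}
\begin{proof}
\emph{Step 1. On any regular affine model, transversal points $x,x'$ with the same reduction $y$ have the same class.}

Choose regular parameters $\tau,s_1,\dots,s_n$ at $y$, where $\tau$ defines the reduced special fiber and the $s_i$ define $\overline x$. Since $\tau$ is a uniformizer on $\overline{x'}$, there are functions $a_i$ near $y$ with $s_i=a_i\tau$ on $\overline{x'}$. Let $\cV$ be an affine neighborhood of $y$ on which $\tau$ defines the reduced special fiber and $(\tau,s_1,\dots,s_n)$ defines $y$. Consider
\[
\cD=\{s_i=\lambda a_i\tau,\ 1\leq i\leq n\}\subset\cV\times\A^1,
\]
where $\lambda$ is the coordinate on $\A^1$. The subscheme $\tau=0$ of $\cD$ is $\A^1_{\kappa(y)}$, so $\cD$ is a relative curve. Its integral points $(x,0)$ and $(x',1)$ restrict to the points $0$ and $1$ of this line. Their difference is the divisor of $(\lambda-1)/\lambda$, which equals $1$ at infinity. Lemma \ref{lem:curve} proves the claim.

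We write $\ell(y)$ for the common class of the transversal lifts of $y$.

\smallskip
\emph{Step 2. Let $p\colon\cW\to\cU$ be smooth with $\cW$ affine. Let $y$ be a closed regular point of the reduced special fiber of $\cU$, and let $y'$ be a closed point above it. Then $p_*\ell(y')=[\kappa(y'):\kappa(y)]\,\ell(y)$.}

Let $x$ be a transversal lift of $y$. Then $p^{-1}(\overline x)$ is a regular model, and its reduced special fiber $p^{-1}(y)$ is regular and defined by $\tau$. A transversal lift $x'$ of $y'$ in this model is also transversal in $\cW$. Both $\cO_x$ and $\cO_{x'}$ have uniformizer $\tau$, so $[k(x'):k(x)]=[\kappa(y'):\kappa(y)]$.

\smallskip
By Lemma \ref{lem:suslin}, there is a principal open subset $\cU'\subset\cU$ whose reduced special fiber $U$ is regular, is dense in the special fiber of $\cU$, and has $S(U)$ finite. Extend $\ell$ linearly to a map from the zero-cycles on $U$ to $S(\cU_k)$.

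\smallskip
\emph{Step 3. The map $\ell$ factors through $S(U)$. In particular its image is finite.}

Consider a relation \eqref{eq:rel} on $U$. If $\Gamma$ is projective, then $g$ is constant and the relation is zero. Otherwise $\Gamma$ is affine, and $g$ lifts to a closed immersion $\Gamma\to U\times\A^N$. Its conormal module $\mathcal{N}$ is projective, since both schemes are regular.

By \cite[Tag 07M5]{St}, there is an affine \'etale scheme $\cW$ over $\cU'\times\A^N$ in which the preimage of $\Gamma$ is isomorphic to $\Gamma$, and on which $\mathcal{N}$ extends to a finite projective module $P$. Let $W$ be the reduced special fiber of $\cW$. The ideal of $\Gamma$ in $\cW$ maps onto $\mathcal{N}$, so $P\to\mathcal{N}$ lifts to a map from $P$ to this ideal. Let $\cD\subset\cW$ be the subscheme defined by the image.

By Nakayama's lemma, $\cD\cap W$ equals $\Gamma$ near $\Gamma$. After inverting a function equal to $1$ on $\Gamma$, we have $\cD\cap W=\Gamma$ as schemes. At each closed point of $\Gamma$, a local basis of $P$ maps to functions which, together with $\tau$, form part of a regular system of parameters. Hence $\cD$ is a relative curve.

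Lift the points of $\dv(f)$ to transversal points of $\cD$. They are also transversal in $\cW$. The resulting cycle vanishes in $S(\cD_k)$ by Lemma \ref{lem:curve}. By Step 2, its image in $S(\cU_k)$ is $\ell(g_*\dv(f))$.

\smallskip
\emph{Step 4. The class of every integral point $x$ lies in the image of $\ell$.}

Generators of the $\cO$-algebra $\cO_x$ lift $x$ to a closed immersion $\Spec\cO_x\to\cU\times\A^N$, with $N\geq 1$. Let $x'$ be the resulting integral point and $y$ its reduction. The point $x'$ pushes forward to $x$. Let $(R,\mathfrak m)$ be the local ring at $y$, say of dimension $n+1$, and let $\mathfrak p\subset R$ be the ideal of $\overline{x'}$.

Since $R/\mathfrak p$ is regular, the image of $\mathfrak p$ in $\mathfrak m/\mathfrak m^2$ has dimension $n$. Any $s_1,\dots,s_{n-1}\in\mathfrak p$ that are independent modulo $\mathfrak m^2$ define, in a small affine neighborhood of $y$, a relative curve $\cD$ containing $\overline{x'}$. Let $\Gamma$ be its reduced special fiber. We choose the $s_i$ in two ways.

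\begin{enumerate}[(i)]
\item Suppose that $x$ reduces to a point of $U$. Choose the $s_i$ so that $\tau,s_1,\dots,s_{n-1}$ are independent modulo $\mathfrak m^2$. Near $y$, the curve $\Gamma$ is then regular and defined by $\tau$. So a transversal lift of $y$ in $\cD$ is transversal in $\cU\times\A^N$. Write $\overline{x'}|_\Gamma=m\cdot y$. Lemma \ref{lem:curve} shows that $x'$ has class $m\,\ell(y)$. Step 2 finishes this case.

\item In general, let $B$ be the part of the special fiber of $\Spec R$ that does not lie above $U$. It is closed of dimension at most $n-1$. No prime in $B$ other than $\mathfrak m$ contains $\mathfrak p$. By prime avoidance, we can successively choose $s_{i+1}\in\mathfrak p$ outside $\mathfrak m^2+(s_1,\dots,s_i)$ and outside the non-maximal minimal primes of $B\cap\{s_1=\dots=s_i=0\}$. After shrinking $\cD$, all of $\Gamma\setminus\{y\}$ then lies above $U$.

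The class of $\overline{x'}|_\Gamma$ in $\Pic(\overline\Gamma,\infty)$ is represented by a divisor on the regular locus of $\Gamma\setminus\{y\}$. Lift its points transversally in $\cD$. By Lemma \ref{lem:curve}, the class of $x$ is a combination of classes of integral points with reduction in $U$. Case (i) applies to these.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of Theorem \ref{thm:ascent}}
By Lemma \ref{lem:reduce} and (G2), it suffices to treat the generic fiber $Y$ of a regular projective model whose reduced special fiber has regular components.

Choose finitely many pairs $(\cV,t)$, where $\cV$ is an affine open subset of the model and $t$ is an equation on $\cV$ for one of these components. We arrange that the sets $\{t=0\}\subset\cV$ cover the special fiber. For each pair put
\[
\cU=\{ww'=t\}\times\Gm^j\subset\cV\times\A^2\times\Gm^j.
\]
This is a regular affine model. Indeed, it is flat over $\cV$, and smooth over $\cV$ away from $w=w'=0$. At a point with $w=w'=0$, the equation $ww'-t$ is not in the square of the maximal ideal, because $\{t=0\}$ is regular.

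The functions $t$ and $w$ are invertible on $\cU_k$. Hence the tuples
\[
(u_1,u_2,\dots,u_j)\qquad\text{and}\qquad(wu_1,u_2,\dots,u_j)
\]
define two morphisms $\cU_k\to Y\times\Gm^j$. For $j=0$ we just take the projection to $Y$. By Lemma \ref{lem:symbol} they induce homomorphisms $S(\cU_k)\to A_0(Y,j)$. In view of Proposition \ref{prop:integral}, it remains to check that the images of the integral points generate $A_0(Y,j)$.

Let $x$ be a closed point of $Y$, and let $\varpi$ be a uniformizer of $\cO_x$. By properness, $x$ is an integral point of some $\cV$ with $t(x)\in\varpi\cO_x$. The group $H^j(k(x))$ is generated by symbols, and $(\varpi,\varpi)=(\varpi,-1)$. It is therefore generated by the symbols $(c_1,\dots,c_j)$ and $(\varpi c_1,c_2,\dots,c_j)$ with $c_i\in\cO_x^*$. These are the two images of the integral point
\[
\bigl(x,\ \varpi,\ t(x)/\varpi,\ c_1,\dots,c_j\bigr)
\]
of $\cU$. \qed

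\section{Proofs of Theorems \ref{thm:cohom} and \ref{thm:groups}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:cohom}]
The groups $H^i_{\nr}(X)$ are finite by Lemma \ref{lem:surface}. Let $f\colon Y\to X$ be the smooth projective conic bundle $ax^2+by^2=z^2$. The divisor $X'=Y\setminus Y^\circ$ is an \'etale double cover of $X$. Localization gives an exact sequence
\[
0\to H^i_{\nr}(Y)\to H^i_{\nr}(Y^\circ)\to H^{i-1}_{\nr}(X'),
\]
whose last term is finite by Lemma \ref{lem:surface}. So it suffices to bound $H^i_{\nr}(Y)$.

Put $j=i-d$ and $q=(a,b)$. Since $a$ and $b$ are units, cup product with $q$ is a map of complexes $C_*(X,j-2)\to C_*(X,j)$. Let $N_*$ be its kernel and $M_*$ its image. We get an exact sequence
\begin{equation}\label{eq:shift}
A_{d-1}(X,j-2)\to H_{d-1}(M_*)\to H_{d-2}(N_*).
\end{equation}
The first group is finite by Lemma \ref{lem:surface}. The last is zero if $d=1$.

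Let $d=2$. The class $q$ vanishes at every point of $Y$. By the projection formula, $f_*$ maps $C_*(Y,j-2)$ into $N_*$. By Proposition \ref{prop:conic}(ii), applied at the closed points of $X$, this map is onto in degree $0$. Hence $H_0(N_*)$ is a quotient of $A_0(Y,j-2)$, which is finite by (Z). So $H_{d-1}(M_*)$ is finite in both cases.

Let $K=k(X)$ and $L=k(Y)$. Let $E\subset\widetilde H^i(K)$ be the preimage of $H^i_{\nr}(Y)\subset\widetilde H^i(L)$. By Proposition \ref{prop:conic}(i),
\[
E/\bigl(q\cup H^{i-2}(K)\bigr)\simeq H^i_{\nr}(Y).
\]
In particular $4E=0$. The groups $\widetilde H^{a+j}(k(z))$, for $z\in X_{(a)}$, also form a complex under the residue maps, and $C_*(X,j)$ is its $2$-torsion subcomplex.

Let $\beta\in E$, and let $D$ be a prime divisor of $X$. The prime divisor $f^{-1}(D)$ has ramification index $1$ over $D$, and its function field is that of the conic of $q$ over $k(D)$. Since $\beta_L$ is unramified along $f^{-1}(D)$, the residue $\partial_D\beta$ dies in this function field. Proposition \ref{prop:conic}(i) gives
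\[
\partial_D\beta\in q\cup H^{i-3}(k(D)).
\]
Thus $\partial\beta$ lies in $M_{d-1}$, and it is a cycle because $\partial\partial=0$. We obtain a homomorphism $E\to H_{d-1}(M_*)$.

An element of its kernel differs from an element of $q\cup H^{i-2}(K)$ by a class that is unramified on $X$ and killed by $4$. Multiplication by $2$ shows that there are at most $|H^i_{\nr}(X)|^2$ such classes. Therefore
\[
|H^i_{\nr}(Y)|\leq|H^i_{\nr}(X)|^2\cdot|H_{d-1}(M_*)|<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Replacing $X$ by a dense open subset only enlarges the set of groups to be counted. So we may assume that $X$ is smooth and affine. Put $K=k(X)$.

By Lemma \ref{lem:good}, the class of every quaternion algebra that occurs lies in the finite group $H^2_{\nr}(X)$. We may therefore fix $Q=(a,b)$, and shrink $X$ so that $a$ and $b$ are units. The group $\Pic(X)/2\subset H^2(X)$ is finite. After removing finitely many divisors, we may assume that it is zero.

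Suppose that the universal covering of $SU_n(h)$ has good reduction at all $v\in V(X)$. Choose $c_v\in K_v^*$ as in Lemma \ref{lem:good}, with $c_v=1$ for almost all $v$. Since $\Pic(X)/2=0$, there is $c\in K^*$ such that $v(c)\equiv v(c_v)\pmod 2$ for every $v$. Scaling by a unit or a square preserves unimodularity, so $ch$ is unimodular at every $v\in V(X)$.

By Theorem \ref{thm:cohom} and Proposition \ref{prop:forms}, there are finitely many possibilities for the isometry class of $ch$. Since $SU_n(ch)=SU_n(h)$, the theorem follows.
\end{proof}

\begin{cor}\label{cor:others}
Let $X$ and $K$ be as in the Main Theorem.
\begin{enumerate}[(i)]
\item For every quaternionic skew-hermitian form $h$ over $K$, the map
\[
H^1(K,SU(h))\to\prod_{v\in V(X)}H^1(K_v,SU(h))
\]
has finite fibers.
\item Each of the following families contains, in a given rank, only finitely many isomorphism classes with good reduction at all $v\in V(X)$: spinor groups of quadratic forms of dimension at least $5$; special unitary groups of hermitian forms over a fixed quadratic extension of $K$; groups of type $G_2$.
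\end{enumerate}
\end{cor}
\begin{proof}
(i) The set $H^1(K,U(h))$ classifies the skew-hermitian forms of the same rank as $h$. A given form is unimodular at all prime divisors of some dense open subset of $X$, and so is every form locally isometric to it. Theorem \ref{thm:cohom} and Proposition \ref{prop:forms} give the assertion for $U(h)$. The fibers of $H^1(K,SU(h))\to H^1(K,U(h))$ have at most two elements.

(ii) Shrink $X$ so that it is smooth and $\Pic(X)/2=0$. In the first two families, good reduction makes the form unimodular at each $v$ up to a scalar \cite{CRR}. The scalar can be chosen globally, as above. A hermitian form is determined by its trace form, by Jacobson's theorem. A group of type $G_2$ is determined by the norm form of its octonion algebra, and that form is unramified where the group has good reduction. Each group is thus determined by a quadratic form of fixed dimension that is unramified on $X$. Since all $H^i_{\nr}(X)$ are finite, the last paragraph of the proof of Proposition \ref{prop:forms} applies.
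\end{proof}

\begin{rmk}\label{rmk:limits}
For a smooth surface $X$, the sequence \eqref{eq:BO} gives an exact sequence
\[
H^{j+3}_{\nr}(X)\to A_0(X,j)\to H^{j+4}(X).
\]
Over a field of type $(\mathrm{F}_2')$, the conclusion of Theorem \ref{thm:cohom} therefore forces all $A_0(X,j)$ to be finite. So extending that theorem to $2$-adic fields would require the finiteness of $\CH_0(X)/2$ for $2$-adic surfaces, which we do not prove.

The bound $\dim X\leq 2$ in Theorem \ref{thm:cohom} is optimal, even over $\mathbb{C}$. Totaro \cite{To} showed that $\CH^2(X)/2$ is infinite for a very general principally polarized abelian threefold $X$. By \eqref{eq:BO}, the group $H^3_{\nr}(X)$ is then infinite.
\end{rmk}

\end{document}
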